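\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\red}{CV_n^{\mathrm{red}}}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{The isometry group of Outer Space for an arbitrary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Royden's Theorem for Outer Space follows from its topology. For $n\ge3$, the isometry group of any metric of Hausdorff dimension less than $\dim CV_n+2$ that induces the topology of $CV_n$ embeds in $\Out(F_n)$. No invariance or completeness is assumed, and the same holds for reduced Outer Space. The recently announced proof of the Hilbert--Smith conjecture removes the bound on Hausdorff dimension.
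\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The outer automorphism group $\Out(F_n)$ of the free group of rank $n$ acts properly on Culler and Vogtmann's \emph{Outer Space} $CV_n$, the $(3n-4)$-dimensional space of marked metric graphs of rank $n$. It also acts on \emph{reduced Outer Space} $\red$, the subspace of graphs without separating edges. Both spaces carry several natural invariant metrics. Among them are the Lipschitz metric, the piecewise Euclidean metric, and the entropy and pressure metrics, which play the role of the Weil--Petersson metric~\cite{ACR}.

For each of these one can ask whether there are isometries other than the elements of $\Out(F_n)$. The following answers to this kind of question are known.
\begin{itemize}
\item Royden's Theorem: apart from sporadic cases, the isometries of the Teichm\"uller metric are the extended mapping classes~\cite{Roy}. Masur and Wolf proved the same for the Weil--Petersson metric~\cite{MW}.
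\item Farb--Weinberger and Avramidi's Theorem: the same is true of every complete invariant Finsler metric of finite covolume on Teichm\"uller space~\cite{FW,Av}.
\item Bridson and Vogtmann's Theorem: for $n\ge3$, every simplicial automorphism of the spine of $\red$ comes from $\Out(F_n)$~\cite{BV}. Aramayona and Souto extended this to the free splitting complex~\cite{AS}.
\item Francaviglia and Martino's Theorem: for $n\geq3$, the isometry group of the Lipschitz metric on $CV_n$ is $\Out(F_n)$~\cite{FM}. For the non-symmetric metric, Algom-Kfir gave another proof~\cite{AK} and Steinhart treated $\red$~\cite{St}.
\end{itemize}

The proofs in the last item use fine properties of the Lipschitz metric. We show that the choice of metric is irrelevant. Throughout the paper $n\geq3$, and $X$ denotes either $CV_n$ or $\red$.

\begin{thm}\label{tmain}
Let $d$ be a metric on $X$ that induces its topology and has Hausdorff dimension less than $3n-2$. Then $\Isom(X,d)$ is isomorphic to a subgroup of $\Out(F_n)$. If $d$ is $\Out(F_n)$-invariant, then
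$$\Isom(X,d)=\Out(F_n).$$
\end{thm}

The condition on dimension is mild. If on each open simplex $d$ is locally bounded by a multiple of the Euclidean distance, then its Hausdorff dimension is $3n-4$. This covers piecewise Riemannian and Finsler metrics and the symmetric Lipschitz metric. Non-symmetric metrics are handled by symmetrising.

The condition serves only to exclude actions of the $p$-adic integers. The Hilbert--Smith conjecture states that a second countable locally compact group acting faithfully and continuously on a connected manifold is a Lie group. A proof in all dimensions appears in the recent preprint~\cite{HS}.

\begin{thm}\label{tHS}
Granting the Hilbert--Smith conjecture in dimension $3n-4$, Theorem~\ref{tmain} holds for every metric that induces the topology of $X$.
\end{thm}

No other statement in this paper depends on~\cite{HS}. Both theorems come from the following description of the homeomorphism group.

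\begin{thm}\label{ttop}
Let $\K$ be the group of homeomorphisms of $X$ that leave every rose simplex invariant. Then:
\begin{enumerate}
\item $\Homeo(X)=\K\rtimes\Out(F_n)$;
\item $\K$ is torsion-free;
\item there is a compact set $Q\subset X$ such that $h(Q)\cap Q\ne\emptyset$ for all $h\in\K$.
\end{enumerate}
\end{thm}

We write $\rho:\Homeo(X)\to\Out(F_n)$ for the resulting retraction. The embedding in Theorem~\ref{tmain} is the restriction of $\rho$. Thus, if $d$ is invariant under a subgroup $\Gamma$ of finite index $j$ in $\Out(F_n)$, the index of $\Gamma$ in $\Isom(X,d)$ divides $j$.

\begin{cor}\label{ctop}
Every group acting faithfully and properly discontinuously on $X$ embeds in $\Out(F_n)$ by $\rho$. If $\Gamma<\Out(F_n)$ is torsion-free, with normaliser $N(\Gamma)$, then every finite group of homeomorphisms of $X/\Gamma$ embeds in $N(\Gamma)/\Gamma$.
\end{cor}

\begin{cor}\label{cmet}
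\begin{enumerate}
\item The isometry group of the entropy metric on $CV_n$ is $\Out(F_n)$, and so is that of the pressure metric.
\item Up to isomorphism, the isometry groups of the metrics in Theorem~\ref{tmain} are exactly the subgroups of $\Out(F_n)$.
\item Let $\Lambda$ be an irreducible lattice in a connected semisimple Lie group with finite centre, no compact factors and real rank at least two. For any metric as in Theorem~\ref{tmain}, every isometric action of $\Lambda$ on $X$ factors through a finite group.
\end{enumerate}
\end{cor}

In this respect Outer Space is more rigid than Teichm\"uller space. The latter is homeomorphic to a Euclidean space, so the theorems of~\cite{FW,Av} need an invariance hypothesis. They also use finite covolume: Avramidi constructs complete metrics whose isometry group contains the free product of $\mathbb Z$ with a finite-index subgroup of the mapping class group. Theorem~\ref{tmain} needs neither hypothesis.

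Francaviglia and Martino observed that homeomorphisms of $CV_n$ permute simplices. They stressed that the real difficulty is to show that an isometry preserving each simplex is the identity. Here no metric information is available for that step, and $\K$ is very large: it contains every compactly supported homeomorphism of a top-dimensional open simplex. Our main observation is that each rose simplex is a corner of a finite union of simplices that is essentially a product of $n-1$ ideal quadrilaterals. This product contains two half-dimensional cubes that cannot be pulled apart, and Smith theory turns their intersection into rigidity.

The idea of using intersecting cycles to exclude fixed sets of positive codimension is due to Avramidi~\cite{Av}, who extended an argument of Borel. He obtains his cycles in finite covers of moduli space, from $L^2$-Betti numbers. Ours are explicit and lie in $X$ itself, which is why no invariance is needed.

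\section{Preliminaries}

This section fixes notation and collects the standard results that we use. References for Outer Space are~\cite{CV} and the appendix of~\cite{Ha}.

\subsection{Outer Space}
A \emph{graph} is a finite connected graph with all valences at least three, marked by an identification of its fundamental group with $F_n$ up to conjugacy. Its positive edge-lengths, up to scaling, form an open simplex of $CV_n$. Simplices are always open, and we use the same letter for a graph and its simplex.

The space $X$ is contractible and locally compact, and its decomposition into simplices is locally finite. For $1\ne w\in F_n$, let $L(w)$ be the length of the immersed loop representing $w$. The ratios $L(w)/L(w')$ are continuous on $X$. We regard $\Out(F_n)$ as a subgroup of $\Homeo(X)$.

\subsection{Faces and blow-ups}
The faces of $G$ in $X$ are obtained by collapsing forests, and different forests give different faces. A \emph{facet} is a face $G/e$ obtained by collapsing one edge.

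If $G$ is a face of $G'$, we call $G'$ a \emph{blow-up} of $G$. One-edge blow-ups correspond bijectively to partitions of the germs of edges at a vertex into two sides, each with at least two elements. Two partitions at the same vertex are \emph{compatible} if a side of one is contained in a side of the other. General blow-ups correspond to the choice of a pairwise compatible family at each vertex.

Each edge of $G$ determines a one-edge free splitting of $F_n$, by collapsing the other edges. We identify edges of different graphs when they determine the same splitting. A graph is determined by its set of edges. Finitely many one-edge free splittings have a common refinement as soon as any two of them do~\cite{AS}.

\subsection{Roses, multi-thetas and Nielsen simplices}
A \emph{rose} is a graph with one vertex. The rose-faces of a graph correspond to its maximal trees. The group $\Out(F_n)$ is transitive on roses, and the stabiliser of a rose is the group of signed permutations of its petals.

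Let $R$ be a rose. A simplex is \emph{at} $R$ if it has $R$ as a face. For a germ $x$ of $R$, we write $\bar x$ for the other germ of the same petal. We use two kinds of one-edge blow-ups of $R$.

A \emph{multi-theta} at $R$ is given by a partition that separates $x$ from $\bar x$ for every $x$. These are exactly the one-edge blow-ups with $n+1$ rose-faces.

If $x,y$ are germs of different petals, the \emph{Nielsen simplex} $N(x,y)$ is given by the partition with side $\{x,y\}$. It has three rose-faces. The two other than $R$ differ from $R$ by elementary Nielsen transformations, and all such transformations arise in this way. By Nielsen's generation theorem, any two roses are connected by a chain of Nielsen simplices.

\subsection{Transformation groups}
Spaces in this subsection are locally compact, separable, metrisable and finite-dimensional. Cohomology is \v Cech cohomology with coefficients in $\mathbb F_p$, for a prime $p$, and $H_c^*$ denotes compact supports.

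\begin{thm}[Smith; {\cite[III.7]{Br}}]\label{tsmith}
Let $\mathbb Z/p$ act on $W$ with fixed set $Y$. If $W$ has the cohomology of a point, then so does $Y$. If $H_c^*(W)=0$, then $H_c^*(Y)=0$.
\end{thm}

The second statement is the first one applied to the one-point compactification.

\begin{thm}[Newman; {\cite[III.9]{Br}}]\label{tnewman}
A periodic homeomorphism of a connected manifold that fixes a non-empty open set pointwise is the identity. The same holds if the manifold has non-empty boundary and the boundary is fixed pointwise.
\end{thm}

For the second statement, attach an outer collar and extend by the identity.

\begin{thm}[Yang; \cite{Ya,BRW}]\label{tyang}
If the group $\mathbb Z_p$ of $p$-adic integers acts faithfully and continuously on a connected $k$-manifold, then the orbit space has integral cohomological dimension $k+2$. Hence its covering dimension is at least $k+2$.
\end{thm}

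\begin{thm}[van Dantzig--van der Waerden; {\cite[I.4]{KN}}]\label{tvdw}
The isometry group of a connected, locally compact metric space is locally compact in the compact-open topology, and acts properly.
\end{thm}

\section{Schema of proof of Theorem~\ref{tmain}}

\begin{enumerate}
\item Homeomorphisms of $X$ permute certain connected manifolds, the strata. In $CV_n$ these are the simplices. In $\red$ they can be larger (Section~\ref{sstrata}).
\item The incidences between strata force each homeomorphism to permute the roses as an element of $\Out(F_n)$ does (Section~\ref{sroses}).
\item Each rose is a corner of a $\K$-invariant manifold of dimension $2n-2$, which we call a fan. Two cubes in the fan intersect essentially. This gives the compact set $Q$, and shows that a periodic homeomorphism of the fan that preserves its faces is trivial (Section~\ref{sfan}).
\item Newman's Theorem spreads triviality from the roses to all strata. Hence $\K\cap\Isom(X,d)$ is compact and torsion-free. If it were non-trivial, $\mathbb Z_p$ would act faithfully on a manifold of dimension $3n-4$ (Section~\ref{sproofs}).
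\end{enumerate}

\section{Topological constraints: the strata}\label{sstrata}

We adapt the smooth-point argument of~\cite[Section~4]{FM} so that it also applies to $\red$, where some codimension-one simplices are manifold points.

\begin{dfn}
If $X=\red$, a vertex is \emph{neutral} if it has valence four and separates the graph. If $X=CV_n$, no vertex is called neutral. A graph is \emph{generic} if it has no neutral vertex. A non-loop edge is \emph{flippable} if it collapses to a neutral vertex. All other edges are \emph{rigid}. The \emph{level} of $G$ is
$$\delta(G)=\sum_{v\text{ not neutral}}(\operatorname{val}(v)-3).$$
A \emph{stratum} is a connected component of a level set of $\delta$ in $X$.
\end{dfn}

Collapsing an edge does not change whether a vertex off that edge separates. Therefore collapsing a flippable edge preserves $\delta$, while collapsing any other non-loop edge increases it. In particular $X_k=\{\delta\ge k\}$ is closed.

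Since graphs in $\red$ have no separating edges, the complement of a neutral vertex has two components, each containing two of its germs. Exactly two of the three blow-ups of such a vertex lie in $X$.

\begin{lemma}\label{llevel}
Homeomorphisms of $X$ preserve $\delta$, and hence permute the strata. A stratum of level $k$ is a manifold of dimension $3n-4-k$ and contains a generic graph.
\end{lemma}

\begin{proof}
Suppose $\delta(G)=k$. The blow-ups of $G$ in $X_k$ are those that affect only neutral vertices, and each such vertex can be blown up in two ways. So near $G$ the set $X_k$ is the product of $G$ with one line for each neutral vertex. This proves the second statement.

For the first, it suffices by induction to show that $X_{k+1}$ is the set of non-manifold points of $X_k$.

We claim that a generic graph $G$ of positive level has at least three generic one-edge blow-ups in $X$. Choose a vertex $v$ of valence at least four. In $CV_n$ any partition at $v$ will do. In $\red$, split off two germs at $v$, taking them in different components of $G\setminus v$ if $v$ separates. There are at least three such partitions, and the new edge does not separate. A new vertex has valence four only if $v$ has valence five. In that case $G\setminus v$ has at most two components, so the new vertex does not separate. This proves the claim.

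Along a generic simplex of level $k+1$, the set $X_k$ therefore consists of at least three half-spaces with a common boundary, and is not a manifold. By resolving neutral vertices and applying the claim repeatedly, we see that such simplices are dense in $X_{k+1}$. The set of non-manifold points is closed, so it equals $X_{k+1}$.
\end{proof}

\begin{lemma}\label{lshape}
Let $G$ be a generic graph in a stratum $S$.
\begin{enumerate}
\item Each component of the union of the flippable edges of $G$ is a single edge or a bigon, with two trivalent vertices.
\item Every graph in $S$ contains all the rigid edges of $G$. If there are no flippable edges, then $S=G$. If there is a flippable bigon, then $\overline S$ contains infinitely many roses.
\item $S$ lies in the closure of a single stratum of level $0$.
\item If $X=\red$, then $S$ is determined by its level and the set of roses in $\overline S$.
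\end{enumerate}
\end{lemma}

\begin{proof}
In $CV_n$ the strata are the simplices and the statements are clear. Let $X=\red$.

Suppose $e$ is a flippable edge of any graph in $X$, with endpoints $u,v$. Then $u,v$ are trivalent, and their complement has three components, each containing one germ at $u$ and one at $v$. Let $e'$ be an edge from $u$ to $w\ne v$. After removing $u$ and $w$, the other two germs at $u$ are still connected through $v$, so $e'$ is rigid. Thus flippable edges that meet are parallel. Conversely, an edge parallel to $e$ is flippable. Three such edges would give $n=2$. This proves (1).

Collapse the flippable edges of $G$ to obtain a free splitting $T$, and call the resulting vertices \emph{special}. Let $S'$ be the union of the simplices of $X$ that are obtained by refining $T$ at special vertices only. There are two kinds of special vertex.

One kind has trivial group and is a four-valent separating vertex. It can be left alone or blown up in two ways. The other kind has infinite cyclic group and valence two. As separating edges are excluded, it must be replaced by a circle with two attaching points. The possibilities form a line, parametrised by the signed distance between chosen lifts of these points. Along this line, bigons alternate with loops at a neutral vertex.

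So $S'$ is connected and has constant level, whence $S'\subseteq S$. In a graph $G'$ of $S'$, all neutral vertices come from special vertices, and all edges not in $T$ are flippable.

We check that an edge $f$ of $T$ is rigid in $G'$. If neither endpoint of $f$ is special, its flippability can be read in $T$, so it is the same in $G$ and $G'$. Otherwise, if $f$ were flippable in $G'$, the first paragraph would make it parallel to an edge not in $T$. It would then be a loop at a special vertex of $T$. In $G$ it would be either a loop at a trivalent vertex or parallel to a flippable edge. The first is impossible in $\red$, and the second would make $f$ flippable in $G$.

Hence $S'$ is closed under level-preserving collapses and blow-ups, and $S'=S$. This proves (2), where the last assertion uses local finiteness.

For (3), choose a trivalent blow-up of $G$ in $X$. It changes only non-special vertices. Making the same changes in every graph of $S$ gives a connected set of level $0$ whose closure contains $S$.

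For (4), let $S_1$ have the same level as $S$ and the same roses in its closure. Take a generic graph $G_1$ in $S_1$. It has as many edges as $G$. Each edge of $G_1$ is non-separating, so it is a petal of a rose-face, and hence an edge of a graph in $S$. Therefore $G_1$ and $T$ have a common refinement $G_2$, whose edges are those of $G_1$ and $T$, and $G_2$ lies in $S'=S$. No graph in $S$ has more edges than $G$. Thus $G_1=G_2$ and $S_1=S$.
\end{proof}

\begin{lemma}\label{lK}
Every $h\in\K$ leaves every stratum invariant.
\end{lemma}

\begin{proof}
For $\red$ this is Lemma~\ref{lshape}(4). In $CV_n$, a graph without separating edges is determined by its rose-faces and its number of edges, so it is invariant.

Fix a rose $R$. A separating one-edge blow-up of $R$ is given by a partition of the petals. Germs $x,y$ of different petals lie on the same side exactly when this simplex and $N(x,y)$ have a common blow-up. So these simplices are invariant too. Finally, a simplex at $R$ is determined by the one-edge blow-ups of $R$ that are among its faces.
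\end{proof}

\section{Permutations of roses}\label{sroses}

Here we prove Theorem~\ref{ttop}(1). For $CV_n$ it can be deduced from~\cite{BV}. Homeomorphisms of $\red$ need not preserve simplices, so we give a direct argument for both spaces. It follows the local-to-global pattern of~\cite{BV} and uses multi-thetas as in~\cite{FM}.

A generic graph with $V$ vertices has level $2n-2-V$. The strata of level $2n-3$ are therefore the roses, and those of level $2n-4$ are the generic two-vertex simplices. The latter include the multi-thetas and the Nielsen simplices.

Call a stratum \emph{small} if it has level $2n-5$ and its closure contains finitely many roses. Suppose a generic three-vertex graph has a flippable edge with endpoints $u,v$. Only one of the three components of the complement of $\{u,v\}$ contains a vertex, so there is a flippable bigon. By Lemma~\ref{lshape}, the small strata are thus exactly the generic three-vertex simplices with no flippable bigon. Their facets are strata.

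Let $P\ne P'$ be strata of level $2n-4$ at a rose $R$. We say they are \emph{linked} if they are facets of a small stratum. In that case their partitions are compatible, and the small stratum is their common blow-up $P\vee P'$. Homeomorphisms respect these notions. We need two instances.

\begin{itemize}
\item[(a)] A multi-theta $\Delta$ is linked to every $P\neq\Delta$ compatible with it. Indeed, the common blow-up has no separating vertex. Two of its vertices are joined by a single edge, and the third has valence $n+1\ge4$.
\item[(b)] If $x,y,z$ belong to three different petals, then $N(x,y)$ and $N(\bar x,z)$ are linked. Indeed, the common blow-up has two trivalent vertices joined by a single edge. The third vertex has valence $2n-2$, and it does not separate when $n=3$.
\end{itemize}

In (a), one side $B$ of $P$ lies in a side of $\Delta$, and $P$ has $|B|+1$ rose-faces. So the Nielsen simplices at $R$ are exactly the strata of level $2n-4$ at $R$ that have three rose-faces and are linked to a multi-theta at $R$. Consequently, homeomorphisms permute the roses, the multi-thetas and the Nielsen simplices.

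\begin{lemma}\label{llocal}
A homeomorphism $h$ that leaves a rose $R$ invariant permutes the Nielsen simplices at $R$ as some signed permutation of the petals does.
\end{lemma}

\begin{proof}
Fix a multi-theta $\Delta$ at $R$, with edges $e_0,\dots,e_n$ and $R=\Delta/e_0$. After composing with a signed permutation, we may assume that $h$ preserves $\Delta$ and each rose $\Delta/e_i$.

Let $x,y$ be germs of the petals $e_i,e_j$ that lie on the same side of $\Delta$, and put $G=\Delta\vee N(x,y)$. For an edge $e$ of $\Delta$, the only facet of $G$ at $\Delta/e$ other than $\Delta$ is $G/e$. Distinct facets $G/e$ and $G/e'$ share a rose-face if and only if exactly one of $e,e'$ belongs to $\{e_i,e_j\}$. Thus incidences divide the rose-faces of $\Delta$ into two classes, and the class not containing $R$ is $\{\Delta/e_i,\Delta/e_j\}$. It follows that $h$ sends $N(x,y)$ to itself or to $N(\bar x,\bar y)$.

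For any germs $x,y$ of different petals, let $D(x,y)$ be the set of multi-thetas at $R$ linked to $N(x,y)$. By (a), these are the ones with $x$ and $y$ on the same side. We have just seen that $h$ preserves $D(x,y)=D(\bar x,\bar y)$ when $x,y$ are on the same side of $\Delta$. Membership in these sets determines a multi-theta at $R$. So $h$ preserves every multi-theta at $R$, and hence every $D(x,y)$. Moreover, $D(x,y)$ determines $\{x,y\}$ up to replacing it by $\{\bar x,\bar y\}$. Therefore $h$ preserves every pair $\{N(x,y),N(\bar x,\bar y)\}$.

Composing with the inversion of all petals if necessary, assume that $h$ preserves one simplex $N(x,y)$. Let $z$ be a germ of a third petal. By (b), $N(x,y)$ is linked to $N(\bar x,\bar z)$, but it is not compatible with $N(x,z)$. So $h$ cannot exchange these two, and it preserves $N(x,z)$. Since $n\ge3$, replacements of this kind connect all pairs of germs of different petals. Hence $h$ preserves every Nielsen simplex at $R$.
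\end{proof}

Say that $h$ is \emph{trivial at} $R$ if it preserves $R$ and each Nielsen simplex at $R$.

\begin{lemma}\label{lspread}
If $h$ is trivial at $R$, then it is trivial at every rose-face of every Nielsen simplex at $R$.
\end{lemma}

\begin{proof}
The graph $N=N(x,y)$ has a trivalent vertex $u$, joined by edges $f_0,f_1,f_2$ to a vertex carrying $n-2$ loops. Here $R=N/f_0$, and $x,y$ are the germs of $f_1,f_2$ at $u$. By symmetry it suffices to consider $R'=N/f_1$.

For each germ $z$ of a loop of $N$, the small stratum $G_z=N\vee N(\bar y,z)$ is invariant. Its only facet at $N/f_k$ other than $N$ is $G_z/f_k$. Now $G_z/f_1$ has three rose-faces and $G_z/f_2$ has four. So $h$ cannot exchange $N/f_1$ and $N/f_2$. It therefore preserves $R'$ and each $G_z/f_1$.

Let $w$ be the signed permutation given by Lemma~\ref{llocal} at $R'$. Seen from $R'$, the graph $G_z/f_1$ is the Nielsen simplex of $\{\bar y,z\}$. The graph $N$ is that of $\{y,t\}$, where $t$ is the germ of $f_0$ at $u$. So $w$ preserves all these pairs. There are at least two choices of $z$, hence $w$ fixes $\bar y$ and every $z$. It then fixes $y$ and $t$, and so $w=1$.
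\end{proof}

\begin{proof}[Proof of Theorem~\ref{ttop}(1)]
The subgroup $\K$ is normal because homeomorphisms permute the roses. Given $h\in\Homeo(X)$, transitivity on roses and Lemma~\ref{llocal} provide $\phi\in\Out(F_n)$ such that $\phi^{-1}h$ is trivial at some rose. By Lemma~\ref{lspread} it is trivial at every rose, so it lies in $\K$.

An element of $\K\cap\Out(F_n)$ is a signed permutation of the petals of a rose. By Lemma~\ref{lK} it preserves every $N(x,y)$, so it is the identity.
\end{proof}

\section{Homeomorphisms of the fan}\label{sfan}

\subsection{The fan}
Put $m=n-1$. We use coordinates $z=(z_1,\dots,z_m)$, where $z_k=q_k+i\ell_k$ with $0<q_k<4$ and $\ell_k\ge0$. Write $\{q\}$ for the fractional part of $q$.

\begin{dfn}
The \emph{fan} $M$ is the set of such $z$ that satisfy:
\begin{itemize}
\item[(i)] if $\ell_k=0$, then $q_k\notin\mathbb Z$;
\item[(ii)] if $\ell_j=\ell_k=0$ and $j<k$, then $\{q_j\}<\{q_k\}$.
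\end{itemize}
\end{dfn}

By (i), each $z_k$ lies in a topological ideal quadrilateral, whose sides are the real intervals $J_r=(r,r+1)$ for $r=0,1,2,3$. The fan is an open subset of the product of these quadrilaterals.

For $s\in\{0,1,2,3,*\}^m$ we define the \emph{face}
$$M_s=\{z\in M:\ z_k\in J_{s_k}\text{ if }s_k\ne *,\quad \ell_k>0\text{ if }s_k=*\}.$$
The faces partition $M$. Each is a non-empty convex set, open in its affine span. The \emph{closed face}
$$\overline M_s=\{z\in M:\ z_k\in J_{s_k}\text{ if }s_k\ne*\}$$
is closed in $M$ and star-shaped about any point of $M_s$. If $s'$ is obtained from $s$ by replacing one star with a number, then $M_s\cup M_{s'}$ is a contractible manifold with boundary $M_{s'}$.

Fix a basis $b,a_1,\dots,a_m$ of $F_n$. To $z\in M$ we associate a marked metric graph as follows. Start with the circle $\mathbb R/\mathbb Z$, which represents $b$. For each $k$, attach an edge $e_k$ of length $\ell_k$ from $0$ to $q_k\bmod1$. Represent $a_k$ by $e_k$ followed by the projection of the segment of $\mathbb R$ from $q_k$ to $0$. By (i) and (ii), the edges of length zero form a tree. Collapsing this tree gives a point of $\red$.

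\begin{lemma}\label{lfan}
This map embeds $M$ in $X$, and each face of $M$ is a finite union of strata. In particular, $\K$ preserves $M$ and each of its faces. The face $R_0=M_{(1,\dots,1)}$ is a rose simplex.
\end{lemma}

\begin{proof}
Cut $M$ into finitely many cells by specifying which $\ell_k$ vanish, the integer parts of the $q_k$, and the order, with ties, of $0,\{q_1\},\dots,\{q_m\}$. Each face is a union of cells.

The marked graph is constant on a cell. Its edge-lengths are the non-zero $\ell_k$ and the lengths of the arcs of the circle. These are arbitrary positive numbers, subject to the arcs having total length one. So each cell maps onto a simplex. The edge-lengths are affine on the closure of each cell in $M$, so the map is continuous. The graphs in $R_0$ have one vertex.

For every integer $j$ we have
$$L(a_kb^j)/L(b)=\ell_k+|q_k-j|.$$
The cases $j=0$ and $j=4$ express $q_k$ and $\ell_k$ as continuous functions on $X$. Hence the map is an embedding.

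It remains to check that these simplices are strata when $X=\red$. The base vertex has valence at least four. It has valence four only if $m=2$ and both $e_k$ have positive length and end away from $0$, and then it does not separate. Removing any other vertex, or a closed edge between two other vertices, leaves a connected space. Indeed, the rest of the circle is connected and every $e_k$ meets the base vertex. So there are no neutral vertices and no flippable edges, and Lemmas~\ref{lshape}(2) and~\ref{lK} apply.
\end{proof}

\subsection{Two cubes that must intersect}
Let
$$A=\{z\in M:\ z_k\in J_0\cup J_2\text{ for some }k\},\qquad U=M\setminus A.$$
In each quadrilateral we take an arc from $J_2$ to $J_0$ and an arc from $J_1$ to $J_3$, and we form their products.

To be explicit, put $c_k=k/n$, $\varepsilon=1/(3n)$ and $I=[0,1]$. Define
$$f:I^m\to M,\qquad f(t)_k=1+c_k+e^{i\pi t_k}.$$
The coordinate $f(t)_k$ is real only for $t_k=0,1$, when it equals $2+c_k$ or $c_k$. So $f$ does take values in $M$, and $f(\partial I^m)\subset A$.

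The second cube is the common zero set of the functions
$$u_k(z)=|z_k-2-c_k|-1.$$
Let $C$ be the product of the closed upper half-annuli $|u_k|\le\varepsilon$. If $z\in C$ and $z_k$ is real, then $z_k$ is within $\varepsilon$ of $1+c_k$ or of $3+c_k$. Hence $C$ is a compact subset of $U$.

Identify $S^m$ with the quotient of $\mathbb R^m$ in which the complement of $(-\varepsilon,\varepsilon)^m$ is collapsed to a point $\infty$. Then $(u_1,\dots,u_m)$ induces a map
$$v:(M,A)\to(S^m,\infty)$$
that equals $\infty$ outside $C$. The function $u_k(f(t))=2\sin(\pi t_k/2)-1$ increases from $-1$ to $1$ with $t_k$. Therefore
\begin{equation}\label{edeg}
v\circ f:(I^m,\partial I^m)\to(S^m,\infty)\quad\text{has degree one.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ttop}(3)]
Let $h\in\K$. For each $t$, the points $f(t)$ and $h(f(t))$ lie in the same face of $M$. Faces are convex and $A$ is a union of faces. So the straight-line homotopy from $f$ to $h\circ f$ is a homotopy of maps $(I^m,\partial I^m)\to(M,A)$.

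By~\eqref{edeg}, the map $v\circ h\circ f$ has degree one, so it is onto. Hence $h(f(I^m))$ meets $C$. Take $Q=C\cup f(I^m)$.
\end{proof}

\subsection{Periodic homeomorphisms}

\begin{lemma}\label{lacyclic}
$H_c^*(U\setminus R_0)=0$.
\end{lemma}

\begin{proof}
The set $U\setminus R_0$ is the union of the faces $M_s$ with $s\in\{1,3,*\}^m$ and $s\ne(1,\dots,1)$. For such an $s$, let $k$ be the first index with $s_k\ne1$. Pair $M_s$ with the face obtained by exchanging $3$ and $*$ in position $k$.

The union $W$ of a pair is a contractible manifold with contractible boundary. By Lefschetz duality,
$$H_c^j(W)\cong H_{\dim W-j}(W,\partial W)=0$$
for all $j$.

List the pairs by decreasing $k$ and, for equal $k$, by increasing dimension. The closure of a pair in $U\setminus R_0$ meets only that pair and earlier ones. So the unions of initial segments of the list are closed. The lemma follows by induction, using the long exact sequence of a closed subset.
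\end{proof}

\begin{thm}\label{tfan}
A periodic homeomorphism of $M$ that leaves each face invariant is the identity.
\end{thm}

\begin{proof}
It suffices to treat a homeomorphism $h$ with $h^p=1$ for a prime $p$. Let $Y\subseteq M$ be its fixed set.

Each closed face $F$, including $M$ itself, is invariant and contractible. By Theorem~\ref{tsmith}, the restriction $H^*(F)\to H^*(Y\cap F)$ is an isomorphism. The set $A$ is a finite union of closed faces, and non-empty intersections of closed faces are closed faces. By Mayer--Vietoris and induction, $H^*(A)\to H^*(Y\cap A)$ is also an isomorphism. Hence so is the right-hand arrow in the commutative square
$$
\begin{array}{ccc}
H_c^m(U)=H_c^m(M,A)&\longrightarrow&H^m(M,A)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H_c^m(Y\cap U)=H_c^m(Y,Y\cap A)&\longrightarrow&H^m(Y,Y\cap A).
\end{array}
$$

Since $v$ equals $\infty$ outside the compact set $C$, it pulls a generator of $H^m(S^m,\infty)$ back to a class in $H_c^m(M,A)$. By~\eqref{edeg}, this class has non-zero image in $H^m(M,A)$. The square then gives
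$$H_c^m(Y\cap U)\ne0.$$

By Lemma~\ref{lacyclic} and Theorem~\ref{tsmith}, we have $H_c^*(Y\cap(U\setminus R_0))=0$. As $R_0$ is closed in $U$, it follows that
$$H_c^m(Y\cap R_0)\cong H_c^m(Y\cap U)\ne0.$$
But $R_0$ is homeomorphic to $\mathbb R^m$. A proper closed subset $E$ of $\mathbb R^m$ has $H_c^m(E)=0$, because $H_c^m(\mathbb R^m\setminus E)\to H_c^m(\mathbb R^m)$ is onto. Therefore $h$ fixes $R_0$ pointwise.

Now replace the entries of $(1,\dots,1)$ by stars, one at a time. At each step, Theorem~\ref{tnewman} applied to the union of the old face and the new one shows that $h$ fixes the new face pointwise. The last face is dense in $M$, so $h$ is the identity.
\end{proof}

\section{Proof of Theorem~\ref{tmain} and its consequences}\label{sproofs}

The next proposition contains Theorem~\ref{ttop}(2), and so completes the proof of that theorem.

\begin{prop}\label{pperiodic}
Let $h\in\K$, and suppose that its restriction to each stratum of level $0$ has finite order. Then $h$ is the identity.
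\end{prop}

\begin{proof}
By Lemma~\ref{lshape}(3) and continuity, $h$ has finite order on every stratum. By Lemma~\ref{lfan} it has finite order on $M$, so it fixes $R_0$ pointwise by Theorem~\ref{tfan}. The same argument applies to the conjugates of $h$ by $\Out(F_n)$. Hence $h$ fixes every rose pointwise.

We continue by descending induction on the level. Suppose that $h$ fixes $X_{k+1}$ pointwise, and let $S$ be a stratum of level $k<2n-3$. Choose a generic graph $G$ in $S$. It has a rigid non-loop edge $e$. Otherwise Lemma~\ref{lshape}(1) would leave it with just two vertices, both trivalent, forcing $n=2$.

The facet $G/e$ lies in $X_{k+1}$. Every graph of $S$ contains $e$ by Lemma~\ref{lshape}(2), and none has more edges than $G$. So $G$ is the only simplex of $S$ having $G/e$ as a face. Thus $S\cup(G/e)$ is an invariant connected manifold whose boundary $G/e$ is fixed pointwise. By Theorem~\ref{tnewman}, $h$ is the identity on $S$.
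\end{proof}

\begin{proof}[Proof of Theorems~\ref{tmain} and~\ref{tHS}]
Let $d$ be any metric inducing the topology of $X$, and put $K=\K\cap\Isom(X,d)$. Rose simplices are closed in $X$, so $K$ is a closed subgroup of $\Isom(X,d)$. It is compact by Theorems~\ref{tvdw} and~\ref{ttop}(3), and torsion-free by Theorem~\ref{ttop}(2).

Suppose $K\ne1$. The closure of a non-trivial cyclic subgroup of $K$ is a compact torsion-free abelian group. Its Pontryagin dual is non-zero and divisible, so it surjects onto a Pr\"ufer group $\mathbb Z(p^\infty)$. Dually, $K$ contains a closed subgroup isomorphic to $\mathbb Z_p$.

Every non-trivial closed subgroup of $\mathbb Z_p$ has finite index. By Proposition~\ref{pperiodic}, $\mathbb Z_p$ must therefore act faithfully on some stratum $S$ of level $0$. This is a connected manifold of dimension $3n-4$, so under the hypothesis of Theorem~\ref{tHS} we have a contradiction.

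Under the hypothesis of Theorem~\ref{tmain}, we use the argument of Repov\v s and \v S\v cepin~\cite{RS}. Since $\mathbb Z_p$ is compact and acts isometrically, the distance between orbits is a metric on $S/\mathbb Z_p$ that induces the quotient topology. The projection is $1$-Lipschitz. Covering dimension is at most Hausdorff dimension for separable metric spaces~\cite[Chapter~VII]{HW}. So Theorem~\ref{tyang} gives
$$3n-2\le\dim(S/\mathbb Z_p)\le\dim_H(S/\mathbb Z_p)\le\dim_H(X,d),$$
which is again a contradiction.

In both cases $K=1$, so $\rho$ is injective on $\Isom(X,d)$. Since $\rho$ is the identity on $\Out(F_n)$, an isometry group that contains $\Out(F_n)$ must equal it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ctop}]
A properly discontinuous subgroup of $\Homeo(X)$ meets $\K$ in a finite group, by Theorem~\ref{ttop}(3). This group is trivial by Theorem~\ref{ttop}(2).

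For the second statement, $X$ is the universal cover of $X/\Gamma$. The lifts of a finite group $F$ of homeomorphisms form a group $\widetilde F$, in which $\Gamma$ is normal with quotient $F$. This group is properly discontinuous, so $\rho$ embeds it in $N(\Gamma)$, and $\rho$ is the identity on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cmet}]
(1) On the unit-entropy length functions of a graph, both metrics of~\cite{ACR} are given by the Hessian of the pressure. For the entropy metric it is divided by the mean edge-length for the equilibrium measure.

The pressure is analytic on the whole space of edge weights. Its Hessian vanishes on a tangent vector only if that vector sums to zero along every immersed loop~\cite[Chapter~4]{PP}, that is, only if the vector is zero. This remains true, and the mean edge-length remains positive, when a forest has length zero. So both tensors extend continuously and positive definitely to the closure of each simplex in $CV_n$. The resulting distances are invariant and locally bi-Lipschitz to the piecewise Euclidean one, and Theorem~\ref{tmain} applies.

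(2) We must realise a given subgroup $\Gamma<\Out(F_n)$. Let $d_0$ be the piecewise Euclidean path metric, rescaled so that some three points have mutual distances at least $6$. Choose $x_0\in X$ with trivial stabiliser, for instance a trivalent graph without loops and with distinct edge-lengths. Put
$$g(x)=\min\{1,d_0(x,\Gamma x_0)\},\qquad d(x,y)=\min\{d_0(x,y),\,1+g(x)+g(y)\}.$$
Since $g$ is non-negative and $1$-Lipschitz, $d$ is a $\Gamma$-invariant metric. It agrees with $d_0$ whenever either is less than $1$. Thus an isometry $\phi$ of $d$ is an isometry of the path metric $d_0$, and it lies in $\Out(F_n)$ by Theorem~\ref{tmain}.

The function $\psi=g\circ\phi-g$ satisfies $\psi(x)+\psi(y)=0$ whenever $d_0(x,y)\ge3$. So it vanishes at the three chosen points, and then everywhere. Hence $\phi$ preserves $g^{-1}(0)=\Gamma x_0$, which gives $\phi\in\Gamma$.

(3) Every homomorphism from $\Lambda$ to $\Out(F_n)$ has finite image~\cite{BW}, and the isometry group embeds in $\Out(F_n)$ by Theorem~\ref{tmain}.
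\end{proof}

\end{document}
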